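\documentclass[12pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{A Volume Form Shows That the Cox Ring\\
of a Del Pezzo Surface Has Rational Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\G}{\Gamma}
\newcommand{\pp}{$/\!/$ }

\newtheorem{stat}{Proposition}
\newtheorem{lemma}[stat]{Lemma}
\newtheorem{cor}[stat]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{mydef}[stat]{Definition}
\newcommand{\Pf}{\noindent{\bf Proof. }}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\divi}{div}
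\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\maketitle

\begin{abstract}
O.~N.~Popov proved that in characteristic $0$ the Cox ring of a Del Pezzo
surface is Gorenstein and has rational singularities. We give a short proof.
One inequality shows that the regular forms of top degree on a resolution of
the spectrum are exactly the multiples of an explicit form. Both properties
then follow at once from Grauert--Riemenschneider vanishing and duality.
\end{abstract}

Blowing up $r$ points of $\PP^2$ in general position, $0\leq r\leq 8$, gives a
Del Pezzo surface $X_r$. Its Picard group is free of rank $r+1$, and its
anticanonical class $-K$ is ample, with $(K,K)=9-r$; see \cite{Ma}. We consider
the \emph{Cox ring} $\Cox(X_r)=\bigoplus_{L\in\Pic X_r}\G(X_r,L)$ and its
spectrum $\A(X_r)$. The subject of this paper is the main result of \cite{Po}:

\begin{thm}
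Over a field of characteristic $0$, for every $r\leq 8$ and every $X_r$, the
scheme $\A(X_r)$ is a Gorenstein variety with rational singularities.
\end{thm}

In particular $\Cox(X_r)$ is normal and Cohen--Macaulay. Popov's proof is an
induction on $r$. It needs the generators of the ring found in \cite{BaPo},
factoriality, the canonical class of the projective spectrum and a criterion
for a cone to have rational singularities. Later the Cox rings of all
$\QQ$-factorial varieties of Fano type were shown to be log terminal: by Brown
\cite{Br} with the minimal model program, by Gongyo, Okawa, Sannai and Takagi
\cite{GOST} by reduction modulo $p$, and by Kawamata and Okawa \cite{KO}. To
recover the theorem from this, as is done in \cite[Prop.~3.5]{PW}, one adds two
further results: log terminal singularities are rational, and the canonical
module of the Cox ring is free \cite{HaKu}.

Our proof rests on a single differential form $\Omega$. After recalling the
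construction of the ring and the standard proof of its finite generation, we
show that $\G(Z,\omega_Z)=\Cox(X_r)\cdot\Omega$ for a resolution $Z$ of
$\A(X_r)$. A few lines of duality then give the whole theorem. Normality and
freeness of the canonical module are among the conclusions, and neither
factoriality nor any result of \cite{Po} or \cite{BaPo} enters the proof. The
degree of $\Omega$ also gives the anticanonical class computed in \cite{Po}.

\medskip
{\bf Remark on \cite{KO}.} The shortest earlier argument that we know, and the
closest to ours, is that of \cite[Theorems 3.1 and 4.1]{KO}. It puts a klt
boundary on the total space of a vector bundle made from $r+1$ independent
ample classes, and pushes it forward to the spectrum of an auxiliary
multi-section ring. It then shows that the map from $\A(X_r)$ to this spectrum
contracts no divisor, and removes the boundary by $\QQ$-factoriality. The two
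results mentioned above are needed after that. Like Kawamata and Okawa, we use
that $-K$ is an interior point of the ample cone. Here this fact becomes
inequality~\eqref{ineq} below, which takes the place of the bundle, the
auxiliary ring and the pairs.

\medskip
Several other ideas are borrowed. That one gets rational Gorenstein
singularities by extending a generating top form to a resolution is, for normal
varieties, a case of Elkik's theorem \cite{El}; Hinich \cite{Hi} and Panyushev
\cite{Pa} treated nilpotent orbits in this way. We prove this step in full, by
the splitting argument of Kov\'acs \cite{Ko}. Formula~\eqref{local} is an
explicit version of the computation of the canonical class of the torsor in
\cite[Sect.~3.2]{Po} and \cite{HaKu}. What this paper contributes is the direct
proof of Proposition~\ref{forms}.

\section{Preliminaries}

The assertions of the theorem can be checked after an extension of the ground
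field $\Bbbk$, so we take $\Bbbk$ algebraically closed of characteristic $0$.
Write $X=X_r$. Fix divisors $D_0,\dots,D_r$ whose classes form a basis of
$\Pic X$, and let $\Lambda\cong\Pic X$ be the group of divisors they generate.
From now on $K$ is the canonical divisor that lies in $\Lambda$. For
$D=\sum a_iD_i$ and any tuple $t=(t_0,\dots,t_r)$ we put $t^D=\prod t_i^{a_i}$.
With the $t_i$ independent variables, the Cox ring is
$$
R=\bigoplus_{D\in\Lambda}R_D\subset\Bbbk(X)[t_0^{\pm1},\dots,t_r^{\pm1}],
\qquad R_D=\G(X,\OO(D))\,t^D,
$$
where $\OO(D)$ is regarded as a subsheaf of $\Bbbk(X)$.

The field of fractions of $R$ is $F=\Bbbk(X)(t_0,\dots,t_r)$, of transcendence
degree $n=r+3$. Indeed, for a sufficiently ample $H\in\Lambda$ the ratios of
elements of $R_H$ generate $\Bbbk(X)$, and the ratio of nonzero elements of
$R_{H+D_i}$ and $R_H$ lies in $\Bbbk(X)^*t_i$.

By a \emph{chart} we mean a nonempty affine open set $U\subset X$ on which each
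$D_i$ is the divisor of a rational function $g_i$. Given a chart, put
$\tau_i=t_i/g_i$. Then $\tau^D$ generates $\OO(D)\,t^D$ over $U$, so
$$
R_U:=\bigoplus_{D\in\Lambda}\G(U,\OO(D))\,t^D
=\Bbbk[U][\tau_0^{\pm1},\dots,\tau_r^{\pm1}].
$$
This is the coordinate ring of the smooth variety $U\times\GG_m^{r+1}$. The
charts cover $X$, hence $R=\bigcap_U R_U$.

The next lemma is well known (cf.\ \cite{HK}, \cite{BaPo}); we include the
usual argument.

\begin{lemma}\label{fg}
The $\Bbbk$-algebra $R$ is finitely generated.
\end{lemma}

\Pf We use three standard facts, the first two of which hold because $-K$ is
ample.
\begin{itemize}
\item[(a)] The closed cone of curves of $X$ is spanned by finitely many
irreducible curves $C_j$ (the cone theorem, \cite[Theorem~3.7]{KM}).
\item[(b)] Every nef divisor on $X$ is semiample, that is, has a base-point
free positive multiple \cite[Theorem~3.3]{KM}.
\item[(c)] For semiample $N_1,\dots,N_s$ the algebra
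$\bigoplus_{a_1,\dots,a_s\geq0}\G(X,\OO(\sum a_iN_i))$ is finitely generated
(Zariski's lemma, \cite[Lemma~2.8]{HK}).
\end{itemize}
By (a) and Gordan's lemma the nef divisors in $\Lambda$ form a finitely
generated monoid. By (b) we may apply (c) to its generators. The resulting
algebra maps onto $R'=\bigoplus_{D\text{ nef}}R_D$, so $R'$ is finitely
generated. Let $x_j\in R$ be a section with divisor of zeros $C_j$. If
$0\ne f\in R_D$ and $D$ is not nef, then $(D,C_j)<0$ for some $j$. So the
divisor of zeros of $f$ contains $C_j$, and $f/x_j\in R$. By induction on the
sum of the multiplicities of this divisor, $R$ is generated by $R'$ and the
$x_j$. \qed

\section{$\Cox(X_r)$ as a Module of Differential Forms}

By Lemma~\ref{fg}, $Y=\A(X_r)=\Spec R$ is a variety with function field $F$.
Fix a resolution of singularities $p\colon Z\to Y$, that is, a projective
birational morphism from a smooth variety. Let $\omega_Z$ be the sheaf of
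regular $n$-forms on $Z$.

Choose a rational $2$-form $\eta$ on $X$ with $\divi\eta=K$, and define an
$n$-form of the field $F$ by
$$
\Omega=t^{-K}\,\eta\wedge\frac{dt_0}{t_0}\wedge\dots\wedge\frac{dt_r}{t_r}.
$$
On a chart $U$ the form $\eta_U=g^{-K}\eta$ has neither zeros nor poles, and
$t^{-K}\eta=\tau^{-K}\eta_U$. Also $dt_i/t_i=d\tau_i/\tau_i+dg_i/g_i$, and
$\eta\wedge dg_i=0$ because $X$ is a surface. Therefore
\begin{equation}\label{local}
\Omega=\tau^{-K}\,\eta_U\wedge\frac{d\tau_0}{\tau_0}\wedge\dots\wedge
\frac{d\tau_r}{\tau_r}.
\end{equation}
In particular, $\Omega$ has neither zeros nor poles on $\Spec R_U$.

\begin{stat}\label{forms}
One has $\G(Z,\omega_Z)=R\,\Omega$.
\end{stat}

\Pf ``$\supset$'': as $Z$ is smooth, it suffices to show that $\Omega$ has no
pole along any prime divisor $E\subset Z$. Let $\OO_{Z,E}$ be the local ring at
the generic point of $E$ and $v$ its valuation. Note that
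$R\subset\OO_{Z,E}$. Since $X$ is complete, the morphism $\Spec F\to X$ extends
to $\Spec\OO_{Z,E}$. Thus $\OO_{X,x}\subset\OO_{Z,E}$ for some point $x\in X$,
not necessarily closed. Take a chart $U$ containing $x$. Then
$\Bbbk[U]\subset\OO_{Z,E}$, so $\eta_U$ is regular along $E$.

If $D\in\Lambda$ is base-point free, it has a global section that does not
vanish at $x$. This is an element $u\tau^D\in R$ with $u$ a unit of
$\OO_{X,x}$, whence $v(\tau^D)\geq0$. As $-K$ is ample, this applies to the
divisors $-mK\pm D_i$ for some $m>0$. We obtain
\begin{equation}\label{ineq}
m\,v(\tau^{-K})\geq|v(\tau_i)|,\qquad i=0,\dots,r.
\end{equation}

If all the $v(\tau_i)$ are zero, then every factor in \eqref{local} is regular
along $E$. Otherwise $v(\tau^{-K})\geq1$ by \eqref{ineq}. Write
$\tau_i=u_iz^{b_i}$, with $z$ a uniformizer and $u_i$ a unit of $\OO_{Z,E}$.
Since $dz\wedge dz=0$, the form
$$
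\bigwedge_{i=0}^r\frac{d\tau_i}{\tau_i}
=\bigwedge_{i=0}^r\left(\frac{du_i}{u_i}+b_i\frac{dz}{z}\right)
$$
has at most a simple pole along $E$, and the zero of $\tau^{-K}$ cancels it. In
both cases $\Omega$ is regular along $E$.

``$\subset$'': write a regular $n$-form on $Z$ as $h\Omega$ with $h\in F$. Let
$U$ be a chart. The local ring of a prime divisor of $\Spec R_U$ is a valuation
ring of $F$ containing $R$. Since $p$ is proper, it contains the local ring of
a point of $Z$, so $h\Omega$ is regular along this divisor. As $\Omega$ has
neither zeros nor poles on the smooth variety $\Spec R_U$, it follows that
$h\in R_U$. Hence $h\in\bigcap_UR_U=R$. \qed

\section{Rational Singularities}

The following statement contains the theorem.

\begin{stat}\label{ratsing}
The variety $Y=\A(X_r)$ is Gorenstein, its singularities are rational, and its
canonical module is freely generated by $\Omega$.
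\end{stat}

\subsection{Preliminaries}

\begin{mydef}
A variety $Y$ has \emph{rational singularities} if for a resolution
$p\colon Z\to Y$ the natural morphism $\OO_Y\to\mathbf{R}p_*\OO_Z$ is an
isomorphism. In other words, $p_*\OO_Z=\OO_Y$ and the higher direct images of
$\OO_Z$ vanish.
\end{mydef}

We need two classical results. They hold for a resolution $p\colon Z\to Y$ of
any $n$-dimensional variety over $\Bbbk$, normal or not. The first is
\textbf{Grauert--Riemenschneider vanishing} (\cite{GR}; see
\cite[Theorem~4.3.9]{La}):

\begin{lemma}\label{GR}
The higher direct images of $\omega_Z$ vanish, so that
$\mathbf{R}p_*\omega_Z=p_*\omega_Z$.
\end{lemma}

The second is \textbf{Grothendieck duality} \cite[Chapters V and VII]{RD}. Let
$W=\omega_Y^\bullet[-n]$ be the dualizing complex of $Y$, shifted so that the
canonical sheaf $\omega_Y$ sits in degree $0$. The variety $Y$ is Gorenstein
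exactly when $W$ is isomorphic to an invertible sheaf.

\begin{lemma}\label{dual}
The functor $\DD=\mathbf{R}\mathcal{H}om(-,W)$ is an additive anti-equivalence
of the bounded derived category of coherent sheaves on $Y$ with itself. It
takes the natural morphism $\OO_Y\to\mathbf{R}p_*\OO_Z$ to the trace morphism
$\mathbf{R}p_*\omega_Z\to W$.
\end{lemma}

\subsection{Proof of the Proposition}

By Proposition~\ref{forms}, multiplication by $\Omega$ is a morphism
$\OO_Z\to\omega_Z$. Using Lemma~\ref{GR}, we get the composition
$$
\OO_Y\longrightarrow\mathbf{R}p_*\OO_Z\xrightarrow{\ \Omega\ }
\mathbf{R}p_*\omega_Z=p_*\omega_Z ,
$$
which sends $1$ to $\Omega$. As $Y$ is affine, Proposition~\ref{forms} says
that it is an isomorphism. So the first arrow has a left inverse, and
$\mathbf{R}p_*\OO_Z\cong\OO_Y\oplus C$, where $C$ is the cone of that arrow.
Applying $\DD$, we find
$$
\OO_Y\cong\mathbf{R}p_*\omega_Z\cong\DD(\mathbf{R}p_*\OO_Z)\cong
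W\oplus\DD(C).
$$
The object $\OO_Y$ is indecomposable, because its endomorphism ring $R$ is a
domain. Since $W\ne0$, we conclude that $W\cong\OO_Y$ and $\DD(C)=0$. The first
relation says that $Y$ is Gorenstein. The second gives $C=0$, so the
singularities of $Y$ are rational. By Lemma~\ref{dual} the trace is then an
isomorphism as well, and $\omega_Y=p_*\omega_Z=\OO_Y\,\Omega$. \qed

\subsection{The Projective Spectrum}

The theorem is proved. We finish by reading off the supplementary statements of
\cite{Po}. Give $R_D$ the degree $(D,-K)$ and put $\PP(X_r)=\Proj R$. Only here
do we use that $R$ is factorial \cite{EKW} and that for $r\geq3$ it is
generated in degree $1$ \cite[Theorem~3.2]{BaPo}.

\begin{cor}
The graded canonical module of $R$ is $R(r-9)$. For $3\leq r\leq8$ the variety
$\PP(X_r)$ is Gorenstein with rational singularities, its Picard group is
generated by $\OO(1)$, and its anticanonical sheaf is $\OO(9-r)$.
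\end{cor}

\Pf The $\Lambda$-grading comes from the torus that rescales the $t_i$. The
form $\Omega$ has weight $-K$ for this action, hence degree $(K,K)=9-r$. This
proves the first claim. For $r\geq3$ the complement of the vertex in $Y$ is a
locally trivial $\GG_m$-bundle over $\PP(X_r)$, so $\PP(X_r)$ is also
Gorenstein with rational singularities. Its canonical sheaf is the sheaf
$\OO(r-9)$ associated with the graded canonical module. By factoriality every
prime divisor of $\PP(X_r)$ is cut out by a homogeneous element of $R$, so
$\OO(1)$ generates the Picard group. \qed

\end{document}
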